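\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage{mathptmx}
\usepackage{hyperref}

\theoremstyle{definition}
\swapnumbers
\newtheorem{body}{}
\numberwithin{body}{section}
\newtheorem{corollary}[body]{Corollary}
\newtheorem{definition}[body]{Definition}
\newtheorem{example}[body]{Example}
\newtheorem{lemma}[body]{Lemma}
\newtheorem{proposition}[body]{Proposition}
\newtheorem{theorem}[body]{Theorem}

\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}

\title{Complemented modular lattices in o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove two theorems about projective planes definable in an o-minimal expansion of a real-closed field, assuming neither continuity nor symmetry. First, the lines of an infinite definable plane have dimension $1$, $2$, $4$ or $8$. This is a case of a sharp Radon--Hurwitz bound for definable incidence geometries. Second, a definable plane with one-dimensional lines carries a unique definable manifold topology which makes it a topological plane. The latter statement fails in each of the other three dimensions. We deduce a structure theorem for definable complemented modular lattices of arbitrary dimension.
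\end{abstract}

Two results set the pattern for the study of algebraic structures definable in o-minimal structures. Pillay~\cite{pillay} proved that definable groups and fields carry manifold topologies which make their operations continuous. Otero, Peterzil and Pillay~\cite{opp} proved that an o-minimal expansion of a real-closed field $R$ defines only three infinite division rings, of dimensions $1$, $2$ and $4$. Recently, Kocsis~\cite{kocsis} brought lattices into this program. He described the definable bounded distributive lattices of dimension one, and gave a new proof that definable Boolean algebras are finite.

If one weakens distributivity to modularity, Boolean algebras turn into complemented modular lattices, and infinite definable examples abound: every definable projective geometry gives one. Geometries of dimension at least three come from division rings, so the results above apply to them. Projective planes are the real obstacle. The coordinates of a plane need not satisfy any associative or distributive law, and we have no group available to move local information from one point to another. We determine how much of the two theorems above remains true for such structures.

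Our main results are the following.
\begin{itemize}
\item The lines of an infinite definable projective plane have dimension $1$, $2$, $4$ or $8$ (Corollary~\ref{cor:1248}). More generally, we find all $d$ and $c$ for which a definable geometry with $d$-dimensional lines on a $(d+c)$-dimensional set can join a full-dimensional set of pairs of points (Theorem~\ref{thm:radon}).
\item Pillay's theorem holds for planes with one-dimensional lines (Theorem~\ref{thm:continuity}), and fails for each of the line dimensions $2$, $4$ and $8$ (Example~\ref{example:andre}).
\item Every definable complemented modular lattice is a finite product of finite lattices, lattices of height two, planes as above, and subspace lattices over $R$, $R[i]$ and the quaternions (Theorem~\ref{thm:classification}).
\end{itemize}

The closest earlier work belongs to topological geometry~\cite{salzmann}, where continuity is an axiom. There, Breitsprecher~\cite{breitsprecher} studied the restriction to $1,2,4,8$ for planes on manifolds, and L\"owen~\cite{lowen} proved it for locally compact stable planes of finite positive dimension. We follow this tradition in reducing the problem to a theorem of Adams. The second half of our proof of Theorem~\ref{thm:continuity} resembles the theorem of Skornyakov and Salzmann that a linear space on $\mathbb{R}^2$ whose lines are closed copies of $\mathbb{R}$ has continuous operations (Section~31 of~\cite{salzmann}). In our setting the lines start out as arbitrary definable sets, and we obtain control over them in one small box only. The idea of studying frontier points by counting intersections comes from work on strongly minimal structures definable in o-minimal ones~\cite{ehp,chy}. Those results need strong minimality, which we do not have.

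\vspace{0.5em}\textbf{Outline.} Section~\ref{sec:preliminaries} fixes terminology and states the results we import from o-minimality and homotopy theory.

\vspace{0.5em} In Section~\ref{sec:dimension} we prove the Radon--Hurwitz bound, by constructing a map from a Thom space to a sphere out of the neighborhood of a single generic flag.

\vspace{0.5em} In Section~\ref{sec:dim-one} we treat planes with one-dimensional lines. We show that no line has a singularity at a generic point, then spread this regularity over the whole plane by passing back and forth between the plane and its dual.

\vspace{0.5em} Section~\ref{sec:applications} contains the consequences for lattices and for coordinate structures, and an open question.

\section{Preliminaries}\label{sec:preliminaries}

\begin{body}
Throughout, $R$ denotes an o-minimal expansion of a real-closed field, and \textit{definable} means definable in $R$ with parameters. Our reference for o-minimality is~\cite{vdd}. The main theorems transfer between $R$ and its elementary extensions. In proofs we therefore take $R$ sufficiently saturated, and name constants so that the geometry under study is $\emptyset$-definable. We write $\dim(a/A)$ for the rank of the tuple $a$ over $A$ in the pregeometry $\dcl$. We call $a$ \textit{generic over $A$} in an $A$-definable set $X \ni a$ if $\dim(a/A)=\dim X$.
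\end{body}

\subsection*{Generic points and curves}

\begin{proposition}\label{prop:generic}
Let $a$ be generic in $R^m$ over $A$, and let $Z \subseteq R^m \times R^k$ be $A$-definable.
\begin{enumerate}
\item Every $A$-definable set containing $a$ contains a neighborhood of $a$, and every $A$-definable function defined at $a$ is continuous near $a$.
\item If $(a,b) \in \cl(Z)$, then $b$ lies in the closure of the fiber $Z_a$.
\item The projection $Z \rightarrow R^m$ is definably trivial over a neighborhood of $a$.
\end{enumerate}
These are standard consequences of cell decomposition and definable triviality (Chapters~3, 4 and~9 of~\cite{vdd}).
\end{proposition}

\begin{body}
A \textit{curve} $b_t$ is a definable function of a small parameter $t>0$. Limits are taken as $t \rightarrow 0$, and exist for all bounded curves. By curve selection, one can test definable sets for openness, and definable maps for continuity, along curves. An \textit{arc} is a definable, continuous, injective image of a closed bounded interval. Near any $z \in R^2$, a definable set of dimension at most one consists of finitely many \textit{half-branches} at $z$, possibly together with $z$. Each half-branch has a parametrization definable over $z$ and the parameters of the set. We also use invariance of domain~\cite{johns}: a continuous definable injection from an open subset of $R^m$ to $R^m$ is an open map.
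\end{body}

\subsection*{Definable geometries}

\begin{definition}
A \textit{definable partial linear space} consists of definable sets $P$ of \textit{points} and $L$ of \textit{lines}, and a definable set $I \subseteq P \times L$ of \textit{flags}, such that two distinct points lie on at most one line. It is a \textit{projective plane} if any two points lie on a line, any two lines meet, and there are four points no three of which are collinear.
\end{definition}

\begin{body}
We treat a line both as an element of $L$ and as a set of points. We write $pq$ for the line through distinct points $p,q$, and $k \sqcap \ell$ for the common point of distinct lines $k,\ell$. The \textit{pencil} $p^* \subseteq L$ consists of the lines through $p$. Adjoining $\bot$ and $\top$ to a projective plane gives a complemented modular lattice of height three, whose join and meet extend these operations.

In a projective plane, for $o \notin \ell$ the map $p \mapsto op$ is a definable bijection $\ell \rightarrow o^*$. Hence all lines and pencils have the same dimension $n$, and $\dim P = \dim L = 2n$. The composites of these bijections and their inverses are the \textit{projectivities}. They act transitively on each line and each pencil.
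\end{body}

\subsection*{Homotopy theory}

\begin{definition}
For $c = 2^{4a+b}m$ with $m$ odd and $0 \leq b \leq 3$, the \textit{Radon--Hurwitz number} is $\rho(c) = 8a+2^b$. One has $c \leq \rho(c)$ precisely if $c \in \{1,2,4,8\}$.
\end{definition}

\begin{theorem}[Adams~\cite{adams}, Theorem 1.2]\label{thm:adams}
No continuous map from $\RP^{c+\rho(c)}/\RP^{c-1}$ to $S^c$ has degree $\pm 1$ on the sphere $\RP^{c}/\RP^{c-1}$.
\end{theorem}

\begin{theorem}[Baro--Otero~\cite{baro-otero}, Delfs--Knebusch~\cite{delfs}]\label{thm:transfer}
Let $X$ and $Y$ be closed and bounded semialgebraic sets defined without parameters. The definable homotopy classes of definable continuous maps $X(R) \rightarrow Y(R)$ correspond bijectively to the homotopy classes of continuous maps $X(\mathbb{R}) \rightarrow Y(\mathbb{R})$. Corresponding classes contain a common semialgebraic map defined without parameters.
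\end{theorem}

\begin{body}
The correspondence respects restriction to closed semialgebraic subsets defined without parameters. By simplicial approximation it also preserves the degree of a self-map of a sphere, computed over $R$ in o-minimal homology~\cite{woerheide}.
\end{body}

\section{The dimension of a line}\label{sec:dimension}

\begin{definition}
Let $d,c \geq 1$. A definable partial linear space is \textit{full of type $(d,c)$} if every line has dimension $d$, the point set has dimension $d+c$, and the set of collinear pairs of points has dimension $2(d+c)$.
\end{definition}

\begin{lemma}\label{lemma:chart}
Suppose that a full definable partial linear space of type $(d,c)$ exists. Then $d \leq c$. Moreover, there are nonempty open sets $X \subseteq R^d$, $T \subseteq R^{2c}$ and a continuous definable $f : X \times T \rightarrow R^c$ such that $t \mapsto (f(x,t),f(x',t))$ is injective whenever $x \neq x'$.
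\begin{proof}
A line $\ell$ is definable from two independent generic points on it, so $\dim(\ell)+2d \leq 2(d+c)$. Thus $\dim(\ell) \leq 2c$ for all $\ell \in L$. Choose a collinear pair with $\dim(p,p') = 2(d+c)$, and set $\ell = pp'$. From
$$2(d+c) = \dim(\ell) + \dim(p,p'/\ell) \leq 2c+2d$$
we get $\dim(\ell)=2c$ and $\dim(p/\ell)=d$. Since $\dim(p)=d+c$, we also have $\dim(\ell/p)=c$. Take a conjugate $\ell'$ of $\ell$ over $p$, independent from $\ell$ over $p$. Then $p = \ell \sqcap \ell'$, so $d+3c = \dim(\ell,\ell') \leq 4c$ and $d \leq c$.

Choose $2c$ coordinates $t_0$ of $\ell$ which are interdefinable with $\ell$. Choose $d$ coordinates $x_0$ of $p$ which are independent over $\ell$, and $c$ further coordinates $y_0$ so that $(x_0,y_0)$ is interdefinable with $p$. Write $\ell = \lambda(t_0)$, $p = \pi(x_0,y_0)$ and $y_0 = f(x_0,t_0)$ using $\emptyset$-definable partial functions. We can take $\lambda$ and $\pi$ to be sections of coordinate projections, hence injective. The tuple $(x_0,t_0)$ is generic in $R^{d+2c}$. So on some neighborhood $X \times T$ of it, $f$ is continuous and $\pi(x,f(x,t))$ lies on $\lambda(t)$. The required injectivity holds because two points lie on at most one line.
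\end{proof}
\end{lemma}

\begin{theorem}\label{thm:radon}
A full definable partial linear space of type $(d,c)$ exists precisely if $d \leq \rho(c)$.
\begin{proof}
If $d \leq \rho(c)$, the Hurwitz--Radon construction~\cite{shapiro} gives a bilinear map $\mu : R^d \times R^c \rightarrow R^c$ with $|\mu(x,s)| = |x|\,|s|$. The graphs of the functions $x \mapsto \mu(x,s)+b$ form a full partial linear space on $R^d \times R^c$.

Conversely, assume that a full space exists with $d > \rho(c)$. Take $f$ from Lemma~\ref{lemma:chart}, and note that $c \geq d \geq 2$. Let $S \subseteq R^d$ be the unit sphere and $D \subseteq R^{2c}$ the closed unit ball. After translating and rescaling, $f$ is defined on $S \times D$, and
$$F(u,v) = \big(f(u,v)+f(-u,v),\ f(u,v)-f(-u,v)\big)$$
takes values in the interior $D^\circ$ of $D$. The map $\Phi(u,v) = (u,F(u,v))$ is a continuous injection of $S \times D$ into itself. It is a homeomorphism onto its closed image, and $\Phi(S \times D^\circ)$ is open by invariance of domain. We can therefore define a continuous definable map $G : S \times D \rightarrow D/\partial D = S^{2c}$ by sending $\Phi(u,v)$ to the class of $v$, and every point outside the image of $\Phi$ to the base point.

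Consider the involution $\tau(u,w_1,w_2) = (-u,w_1,-w_2)$ of $S \times D$, where $w_1,w_2 \in R^c$. Since $\Phi(-u,v) = \tau\Phi(u,v)$, the map $G$ is $\tau$-invariant. It is also constant on $S \times \partial D$. So $G$ descends to the space $Z$ obtained from $S \times D$ by dividing out $\tau$ and collapsing $S \times \partial D$ to a point. This quotient exists as a closed and bounded semialgebraic set defined without parameters (Chapter~10 of~\cite{vdd}).

For a fixed rational point $u \in S$, the image of $\{u\} \times D$ in $Z$ is a sphere $Z_0$ of dimension $2c$. The map $G$ takes an open subset of $Z_0$ homeomorphically onto the complement of the base point, and takes the rest of $Z_0$ to the base point. By excision it has degree $\pm 1$ on $Z_0$. Theorem~\ref{thm:transfer} now yields a continuous map $Z(\mathbb{R}) \rightarrow S^{2c}$ of degree $\pm 1$ on $Z_0(\mathbb{R})$.

The space $Z(\mathbb{R})$ is the Thom space of the sum of $c$ trivial and $c$ tautological line bundles over $\RP^{d-1}$. That is, it is the $c$-fold suspension of $K = \RP^{c+d-1}/\RP^{c-1}$, and $Z_0(\mathbb{R})$ is the suspension of the bottom sphere $\RP^c/\RP^{c-1}$. Since $\dim K \leq 2c-1$, the Freudenthal suspension theorem shows that our map is homotopic to the $c$-fold suspension of a map $K \rightarrow S^c$. The latter has degree $\pm 1$ on the bottom sphere. As $d - 1 \geq \rho(c)$, we can restrict it to $\RP^{c+\rho(c)}/\RP^{c-1}$, contradicting Theorem~\ref{thm:adams}.
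\end{proof}
\end{theorem}

\begin{corollary}\label{cor:1248}
The lines of an infinite definable projective plane have dimension $1$, $2$, $4$ or $8$.
\begin{proof}
A plane with lines of dimension $n \geq 1$ is full of type $(n,n)$.
\end{proof}
\end{corollary}

\begin{body}
The planes over $R$ and over its complex numbers, quaternions and octonions realize all four values. One might hope to derive Corollary~\ref{cor:1248} from the theory of compact planes, by first making the plane topological. The next example, an instance of a construction of Andr\'e~\cite{andre}, rules this out.
\end{body}

\begin{definition}
A \textit{compatible topology} on a definable projective plane consists of definable manifold structures on $P$ and $L$ (Hausdorff, with finite definable atlases) for which the join of distinct points and the meet of distinct lines are continuous.
\end{definition}

\begin{body}\label{body:compatible}
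In a compatible topology lines and pencils are closed, and projectivities are homeomorphisms. For distinct $o_1,o_2 \in m$, the map $p \mapsto (o_1p,o_2p)$ is a homeomorphism from $P \setminus m$ onto $(o_1^* \setminus \{m\}) \times (o_2^* \setminus \{m\})$, and the dual statement holds for $L$. These facts use only the Hausdorff property and the continuity of join and meet.
\end{body}

\begin{example}\label{example:andre}
Let $A$ be the complex numbers, quaternions or octonions over $R$. For $m \in A$, let $V_m \subseteq A^2$ be the graph of $x \mapsto mx$ if $|m|<1$, and of $x \mapsto m\bar{x}$ if $|m| \geq 1$. The cosets of the $V_m$ and of $\{0\} \times A$ form a semialgebraic affine plane whose projective completion has no compatible topology.
\begin{proof}
A vector $(x,y)$ with $x \neq 0$ lies in exactly one $V_m$, since $|m| = |y|/|x|$ decides which formula applies. So our subspaces cover $A^2$ and are pairwise complementary, and their cosets form an affine plane.

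Suppose that a compatible topology exists. Translations of $A^2$ are continuous in it, because one can locally express them by joins and meets, completing parallelograms. The topology agrees with the Euclidean one near a generic point of $A^2$, hence on all of $A^2$. For $r>0$ in $R$, the line through $(0,0)$ and $(1,r)$ meets the line $x = i$ in $(i,ri)$ if $r<1$, and in $(i,-ri)$ if $r \geq 1$. This contradicts continuity at $r=1$.
\end{proof}
\end{example}

\section{Planes with lines of dimension one}\label{sec:dim-one}

\begin{theorem}\label{thm:continuity}
A definable projective plane with one-dimensional lines has a unique compatible topology. In this topology, every line is definably homeomorphic to a circle.
\end{theorem}

\begin{body}
The proof occupies the whole section. Fix such a plane. Using cell decomposition, identify $P$ and $L$ with bounded $\emptyset$-definable subsets of $R^2$. A flag $(z,\ell)$ is generic when $\dim(z,\ell)=3$, and then both $z$ and $\ell$ are generic in $R^2$.
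\end{body}

\subsection*{Regular boxes}

\begin{definition}
A \textit{box} is a definable injection of a product $B = X \times Y$ of open intervals into $P$, such that each \textit{horizontal} $X \times \{y\}$ and each \textit{vertical} $\{x\} \times Y$ is the preimage of a line. We identify $B$ with its image, but give it the topology of $X \times Y$. The box is \textit{regular} if every line meets it in a closed, possibly empty, one-dimensional topological submanifold without boundary.
\end{definition}

\begin{lemma}\label{lemma:box}
For a generic flag $(z,\ell)$, the point $z$ has arbitrarily small neighborhoods in $R^2$ which are boxes, with the Euclidean topology and with $\ell$ horizontal. The horizontal lines pass through a point $o \in \ell \setminus \{z\}$, and $w \mapsto ow$ is continuous near $z$.
\begin{proof}
Choose $o$ generic on $\ell$ over $(z,\ell)$, and $o'$ generic in $P$ over $(z,o)$. Since $\ell = oz$, we have $\dim(z,o,o')=6$. So $w \mapsto (ow,o'w)$ is continuous and injective near $z$. The lines $oz$ and $o'z$ are generic in their pencils, which are therefore locally homeomorphic to intervals. Now apply invariance of domain.
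\end{proof}
\end{lemma}

\begin{proposition}\label{prop:regular-box}
The plane contains a regular box.
\begin{proof}
Call a line $k$ \textit{regular at $z \in R^2$} if either $z \notin \cl(k)$, or $z \in k$ and $k$ has exactly two half-branches at $z$. This is a definable condition. By Proposition~\ref{prop:generic}(1) and Lemma~\ref{lemma:box}, it suffices to show that every line is regular at every generic point.

A line fails to be regular at only finitely many points. So if $k$ is not regular at a generic $z$, then $z \in \dcl(k)$. It follows that $k$ is generic and $\dcl(z) = \dcl(k)$.

\vspace{0.5em}\textbf{Claim 1.} Suppose that $z$ is generic and $z \in \cl(k) \setminus k$. If $\ell$ is generic in $z^*$ over $z$, then $z' = k \sqcap \ell$ belongs to $\dcl(\ell)$.

Since $\ell = zz'$, we have $z' \notin \dcl(k)$, so $(z',k)$ is a generic flag. Take a box around $z'$ with $k$ horizontal, whose closure avoids $z$. Assume that $z' \notin \dcl(\ell)$. Then $\ell$ contains an arc in this box with $z'$ in its interior. The arc meets each horizontal at most once, so its ends lie on opposite sides of $k$. By triviality of $I \rightarrow L$ near $\ell$, every line close to $\ell$ contains such an arc too, and so meets $k$ inside the box. Now take $o$ from Lemma~\ref{lemma:box} for the flag $(z,\ell)$, and let $w \in k$ approach $z$. The line $ow$ approaches $\ell \neq k$, and meets $k$ both at $w$ and inside the box. This contradiction proves the claim.

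\vspace{0.5em}\textbf{Claim 2.} If $z$ is generic and $z \in \cl(k)$, then $z \in k$.

Assume otherwise. Since $(z,k) \in \cl(I)$, Proposition~\ref{prop:generic}(2) shows that $z^*$ has a half-branch at $k$. After permuting and reflecting the coordinates on $L$, we can parametrize it as $s \mapsto \gamma(k,s)$ for small $s>0$, where
$$\gamma(m,s) = m + (s,g(m,s)),$$
the function $g$ is bounded and $\emptyset$-definable, and $g(k,s) \rightarrow 0$ as $s \rightarrow 0$. Set $g(m,0)=0$.

Take $s>0$ below every positive element of $\dcl(k)$, and apply Claim~1 to $\ell = \gamma(k,s)$. We obtain a $\emptyset$-definable function $\zeta$ with $\zeta(\ell) = k \sqcap \ell$. By Proposition~\ref{prop:generic}(1), $\ell$ and $k$ have the same type. So $\zeta(\ell) \in \ell$ gives $\zeta(k) \in k$, and in particular $\zeta(k) \neq z$. By continuity, $\zeta$ omits the value $z$ on a neighborhood $W$ of $k$.

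For $m=k$ and all sufficiently small $s>0$, the map $\gamma$ is continuous at $(m,s)$ and
\begin{equation}\label{eq:back}
\zeta(\gamma(m,s)) \in m.
\end{equation}
Apply Proposition~\ref{prop:generic}(2) to the set of $(m,s)$ with $s>0$ where one of these statements fails. It shows that both hold on $V \times (0,\delta)$ for some neighborhood $V$ of $k$ and some $\delta>0$. Applied to the graph of $g$, it shows that $\gamma$ is continuous at $(k,0)$. After shrinking $V$, the map $\gamma$ is therefore continuous on $V \times [0,\delta)$.

Fix a small $s>0$. For $0 \leq u \leq s$, put
$$m_u = \gamma(k,u) \in V, \qquad n_u = \gamma(m_u,s-u) \in W.$$
The first coordinate of $n_u$ does not depend on $u$. The second is continuous in $u$, and $n_0 = \gamma(k,s) = n_s$. By the intermediate value theorem, there are $0<u<u'<s$ with $n_u = n_{u'}$. The lines $m_u$ and $m_{u'}$ are distinct, and both contain $z$. By~\eqref{eq:back}, both also contain $\zeta(n_u) \neq z$. This contradiction proves the claim.

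\vspace{0.5em}\textbf{Claim 3.} If $z$ is generic and $z \in k$, then $k$ has exactly two half-branches at $z$.

Assume otherwise. Take $\ell$ generic in $z^*$ over $z$, and a box as in Lemma~\ref{lemma:box}. Since $k$ meets each horizontal at most once, it has at most one half-branch on each side of $\ell$. So on some side it has none. Let $\ell_t$ be horizontal lines approaching $\ell$ from that side, and let $z'$ be the limit of $y_t = k \sqcap \ell_t$ in $R^2$. Then $z' \neq z$. Since $(z',\ell) \in \cl(I)$ and $\ell$ is generic, we have $z' \in \cl(\ell)$.

If $z' \notin \dcl(k)$, then $z' \in k$ and $(z',k)$ is a generic flag. Claim~2 gives $z' \in \ell$, so $z'=z$, which is false. Hence $z' \in \dcl(k)$. The curve $y_t$ is not eventually constant, because the lines $\ell_t$ meet only in $o \notin k$. So it runs along a half-branch of $k$ at $z'$, which has a $z$-definable parametrization $\eta(s)$. The set
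$$\Lambda = \{ m \in L \mid \operatorname{dist}(m,\eta(s)^*) \rightarrow 0 \text{ as } s \rightarrow 0 \}$$
is $z$-definable and contains $\ell$. So it contains a conjugate $\ell'$ of $\ell$ over $z$ which is independent from $\ell$ over $z$. The pair $(\ell,\ell')$ is generic in $L^2$, so the meet is continuous at it. Now $\eta(s)$ is the meet of a line tending to $\ell$ and a line tending to $\ell'$. Thus $z' = \ell \sqcap \ell' = z$, a contradiction.
\end{proof}
\end{proposition}

\subsection*{Limits of lines}

\begin{body}\label{body:graphs}
From now on we forget the embeddings of $P$ and $L$ into $R^2$, and use only the topologies of regular boxes. We do not yet know that these topologies agree on overlaps.

Let $B = X \times Y$ be regular. A line which is not vertical meets each vertical at most once. So it meets $B$ in the graph of a continuous function on an open subset of $X$. The graph is closed in $B$, so we can continue it for as long as it stays within a closed and bounded subset of $R^2$ contained in $B$. The same holds with the axes exchanged. In particular, a line $j$ has two sides near each point $c \in j \cap B$. An arc \textit{crosses $j$ at $c$} if it has a half-branch at $c$ on each side.
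\end{body}

\begin{lemma}\label{lemma:pencil}
Let $b_t \rightarrow a$ in a regular box $B$, and let $o \neq a$ be any point of the plane. Assume that $oa$ is not vertical. Then over some closed interval $J$ around the first coordinate of $a$, the lines $ob_t$ contain graphs which converge uniformly to the graph contained in $oa$.
\begin{proof}
Choose $J$ so that $oa$ contains the graph of a function $\varphi$ on $J$, and this graph avoids $o$. Then $o$ lies on no vertical line over $J$. So the lines through $o$ meet $J \times Y$ in pairwise disjoint graphs. We may assume that $b_t$ lies above the graph of $\varphi$. Let $x_t$ denote its first coordinate.

Suppose that the conclusion fails. Then there is a small $\varepsilon>0$ such that, for all small $t$, the line $ob_t$ contains the graph of a function $\psi_t$ on the interval between $x_t$ and some $x'_t \in J$, with
$$\varphi < \psi_t \leq \varphi+\varepsilon \quad \text{and} \quad \psi_t(x'_t) = \varphi(x'_t)+\varepsilon.$$
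Let $x' = \lim x'_t$, and let $j$ join $o$ to $(x',\varphi(x')+\varepsilon/2)$. Then $a \notin j$, so $j$ avoids a neighborhood of $a$, and $j \neq ob_t$ for small $t$. For small $t$, the line $j$ has a point over $x'_t$ strictly between the graphs of $\varphi$ and $\psi_t$. It meets neither graph, so it continues between them as far as $x_t$. This gives points of $j$ tending to $a$, a contradiction.
\end{proof}
\end{lemma}

\begin{lemma}\label{lemma:crossing}
Let $c$ be an interior point of an arc $\alpha$ in a regular box. If $o \notin \alpha$ and the map $e \mapsto oe$ is injective on $\alpha$, then $\alpha$ crosses $oc$ at $c$.
\begin{proof}
We may assume that $oc$ is not vertical, and shorten $\alpha$ at will. Suppose that $\alpha \setminus \{c\}$ lies on one side of $oc$, say above it. Apply Lemma~\ref{lemma:pencil} to points approaching $c$ vertically from above. We get a line through $o$ containing a graph which passes above $c$ and below both ends of $\alpha$. This line meets $\alpha$ twice, contrary to injectivity.
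\end{proof}
\end{lemma}

\begin{definition}
Let $k_t$ be a curve of lines. A \textit{limit arc} of $k_t$ is an arc $\alpha : [0,1] \rightarrow B$ in a regular box which is the uniform limit of a definable family of paths $\alpha_t : [0,1] \rightarrow k_t \cap B$.
\end{definition}

\begin{lemma}\label{lemma:limit-exists}
Suppose that $b_t \in k_t$ and $b_t \rightarrow a$ in a regular box $B$ which contains the disk of radius $2\delta$ around $a$. Then $k_t$ has a limit arc through $a$ with both ends at distance at least $\delta$ from $a$.
\begin{proof}
The component of $k_t \cap B$ through $b_t$ is horizontal, vertical, or the graph of a strictly monotone function. By o-minimality, it is of the same kind and direction for all small $t$. After turning the axes through half a right angle, these components become graphs of $1$-Lipschitz functions. They are closed in $B$, so the functions are defined on the closed interval of radius $\delta$ around the new first coordinate of $a$. The functions converge pointwise by o-minimality, and uniformly by the Lipschitz bound.
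\end{proof}
\end{lemma}

\begin{proposition}\label{prop:one-line}
All limit arcs of a curve of lines $k_t$, in all regular boxes, lie on one line.
\begin{proof}
Take limit arcs $\alpha \subseteq B$ and $\alpha' \subseteq B'$, possibly equal. Let $C$ be a finite set of parameters defining all the data, and let $(c,c')$ be generic in $\alpha \times \alpha'$ over $C$. Consider the set $\Gamma \subseteq B \times B'$ of pairs which represent the same point of $P$. It does not contain $(c,c')$, and neither does its frontier, which has dimension at most one. So $c$ and $c'$ have neighborhoods in their respective boxes which are disjoint as subsets of $P$.

Let $j = cc'$. By genericity, the map $e \mapsto c'e$ on $\alpha$ is either constant or injective near $c$. The same goes for $e \mapsto ce$ on $\alpha'$ near $c'$. Suppose that both are injective. By Lemma~\ref{lemma:crossing}, both arcs cross $j$. So for small $t$ the line $k_t$ meets $j$ in each of the two disjoint neighborhoods, and $k_t = j$. Since $j \cap B$ is closed, this gives $\alpha \subseteq j$, contrary to injectivity.

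Thus one of the two maps is locally constant, and $j$ has infinite intersection with one of the arcs. Only finitely many lines have this property, since distinct lines share at most one point. So $j \in \dcl(C)$. By genericity, $j$ contains both a neighborhood of $c$ in $\alpha$ and a neighborhood of $c'$ in $\alpha'$. Hence $j$ is determined by $c$ alone, and also by $c'$ alone. Given two generic points of $\alpha$, we can choose $c'$ independent from both, so $j$ is the same for all generic pairs. It therefore contains dense subsets of both arcs, and so contains both arcs.
\end{proof}
\end{proposition}

\begin{body}\label{body:convergence}
Write $k_t \rightarrow k$ if $k_t$ has a limit arc contained in the line $k$. By Proposition~\ref{prop:one-line}, there is at most one such $k$. Suppose that $k$ is not vertical in the box containing the arc, and let $J$ be a closed interval in the interior of the projection of the arc to the first axis. Then for small $t$, the lines $k_t$ contain graphs over $J$ which converge uniformly to the graph contained in $k$.
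\end{body}

\begin{proposition}\label{prop:limits}
Let $k_t$ and $j_t$ be curves of lines, and let $a$ be a point of a regular box $B$.
\begin{enumerate}
\item If $b_t \in k_t$ and $b_t \rightarrow a$ in $B$, then $k_t \rightarrow k$ for some line $k$ through $a$.
\item If $b_t \rightarrow a$ in $B$ and $o \neq a$, then $ob_t \rightarrow oa$.
\item If $k_t \rightarrow k$ and $a \in k$, then there are $b_t \in k_t$ with $b_t \rightarrow a$ in $B$.
\item If $k_t \rightarrow k$ and $j_t \rightarrow j$, where $k \neq j$ and $a = k \sqcap j$, then $k_t \sqcap j_t \rightarrow a$ in $B$.
\end{enumerate}
\begin{proof}
Lemma~\ref{lemma:limit-exists} and Proposition~\ref{prop:one-line} give (1). Lemma~\ref{lemma:pencil} gives (2), after exchanging the axes if necessary.

For (3), take a limit arc of $k_t$ in some regular box $B'$, in which we may assume that $k$ is not vertical. Choose an interior point $a_1 \neq a$ of the arc, and $\delta$ such that $B'$ contains the disk of radius $3\delta$ around $a_1$. Choose a second interior point $a_2$ so that the subarc from $a_1$ to $a_2$ stays within $\delta/2$ of $a_1$. Let $A_1,A_2$ be the verticals of $B'$ through $a_1,a_2$. Let $A$ be a horizontal or vertical of $B$ through $a$, chosen so that its line is not $k$. For $(b_1,b) \in A_1 \times A$ near $(a_1,a)$, we wish to define
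$$\Theta(b_1,b) = (b_1,b_2), \quad \text{where } b_2 \text{ is the point of } b_1b \text{ on } A_2.$$
Along any curve with $(b_1,b) \rightarrow (a_1,a)$, Lemma~\ref{lemma:limit-exists} gives the lines $b_1b$ limit arcs through $a_1$ and through $a$. These lie on one line, which must be $k$. By its size, the first arc has $a_2$ in its interior. It follows from~\ref{body:convergence} and curve selection that for all $(b_1,b)$ near $(a_1,a)$, the line $b_1b$ contains a graph from $A_1$ to $A_2$ close to that of $k$. So $\Theta$ is defined near $(a_1,a)$, and is continuous at this point. The same argument, with the same $\delta$, proves continuity at all nearby points.

The points $b_1,b_2$ determine the line $b_1b$, and this line meets $A$ only in $b$. So $\Theta$ is injective. By invariance of domain, it is a homeomorphism onto a neighborhood of $(a_1,a_2)$ in $A_1 \times A_2$. The pair of points in which $k_t$ meets $A_1$ and $A_2$ tends to $(a_1,a_2)$. Applying $\Theta^{-1}$ to this pair gives the points $b_t$.

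For (4), we may assume that $k$ is not vertical in $B$. By (3) and Lemma~\ref{lemma:limit-exists}, both curves have limit arcs in $B$ with $a$ in their interior. So $k_t$ contains graphs converging uniformly to that of $k$ near $a$. The limit arc of $j_t$ lies on $j$, and crosses $k$ at $a$ by Lemma~\ref{lemma:crossing}, applied with $o \in k \setminus \{a\}$. Any short subarc around $a$ is therefore approximated by paths in $j_t$ whose ends lie on opposite sides of the graph in $k_t$. These paths meet $k_t$.
\end{proof}
\end{proposition}

\subsection*{The topology}

\begin{body}
Everything in the preceding subsection applies equally to the dual plane. We call its boxes \textit{dual boxes}.
\end{body}

\begin{lemma}\label{lemma:dual-box}
Every line $k$ which meets a regular box belongs to a regular dual box in which a curve $m_t$ converges to $m$ precisely if $m_t \rightarrow m$ in the sense of~\ref{body:convergence}. Moreover, if $m$ lies in this dual box and $m_t \rightarrow m$, then $m_t$ lies in it for small $t$.
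\begin{proof}
We may assume that $k$ is not vertical. It then meets two distinct verticals $A$ and $A'$. The map $(b,b') \mapsto bb'$ from $A \times A'$ to $L$ is a dual box containing $k$. If $(b_t,b'_t) \rightarrow (b,b')$, then $b_tb'_t \rightarrow bb'$ by Proposition~\ref{prop:limits}(1) and uniqueness of limits. Conversely, if $m_t \rightarrow bb'$, then by Proposition~\ref{prop:limits}(4) the lines $m_t$ meet $A$ and $A'$ in points tending to $b$ and $b'$.

To check regularity, take any $o \in P$ and $(b,b') \in A \times A'$. By symmetry assume that $b \neq o$. If $(b_t,b'_t) \rightarrow (b,b')$ and $o \in b_tb'_t$, then $b_tb'_t = ob_t \rightarrow ob$, so $bb' = ob$. Hence $o^*$ meets the dual box in a closed set. Now suppose that $o \in bb'$. By parts (2) and (4) of Proposition~\ref{prop:limits}, for $e \in A$ near $b$ the line $oe$ meets $A'$ in a point which depends continuously on $e$. So near $(b,b')$, the pencil $o^*$ is the graph of a continuous function on an open interval of $A$.
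\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:continuity}]
Proposition~\ref{prop:regular-box} provides one regular box. Every point of the plane lies on a line which meets this box, and by Lemma~\ref{lemma:dual-box} that line belongs to a regular dual box. By the dual of the lemma, every point belongs to a regular box. Hence the lemma applies to every line. We take the regular boxes as charts on $P$, and the dual boxes of the lemma as charts on $L$.

\vspace{0.5em}\textbf{Claim 1.} The charts define Hausdorff topologies in which join and meet are continuous.

On $L$, all charts give the same notion of convergence of curves, and limits are unique. By curve selection, the charts are compatible and the topology is Hausdorff.

Suppose that $b_t \rightarrow a$ in a regular box $B$, and that $a$ also lies in a regular box $B'$. Choose $o_1,o_2$ not collinear with $a$. Then $o_ib_t \rightarrow o_ia$, so $b_t = o_1b_t \sqcap o_2b_t \rightarrow a$ in $B'$ by Proposition~\ref{prop:limits}(4). Thus the charts on $P$ are compatible. If one curve $b_t$ had distinct limits $a$ and $a'$ in two charts, then for $o \notin aa'$ the curve $ob_t$ would have distinct limits $oa$ and $oa'$. So $P$ is Hausdorff as well. Continuity of the join follows from Proposition~\ref{prop:limits}(1), and that of the meet from Proposition~\ref{prop:limits}(4).

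\vspace{0.5em}\textbf{Claim 2.} Lines and pencils are definably homeomorphic to circles, and $P$ and $L$ have finite atlases.

Let $Q$ be the boundary of a small square around a point $a$ of a regular box. Every line through $a$ meets $Q$, and does so in finitely many points. So $e \mapsto ae$ is a continuous, definable, finite-to-one surjection from $Q$ onto the one-dimensional manifold $a^*$. It is injective on each of finitely many open intervals which cover all but finitely many points of $Q$. Hence $a^*$ has a finite definable atlas. As an image of $Q$ it is definably compact and definably connected, so it is a circle. Projectivities carry this over to all lines and pencils. By~\ref{body:compatible}, the complements of three non-concurrent lines form an atlas for $P$, and dually for $L$.

\vspace{0.5em}\textbf{Claim 3.} The compatible topology is unique.

Given two compatible topologies, the identity map of a line is definable, so it is a local homeomorphism between them at some point. Projectivities are homeomorphisms for both topologies and act transitively. So the topologies agree on all lines and pencils, and by~\ref{body:compatible} on $P$ and $L$.
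\end{proof}

\section{Applications}\label{sec:applications}

\subsection*{Complemented modular lattices}

\begin{theorem}\label{thm:classification}
Every definable complemented modular lattice $(H,\sqsubseteq)$ is definably isomorphic to a finite product of definable lattices of the following kinds:
\begin{enumerate}
\item finite complemented modular lattices,
\item lattices of height two, consisting of $\bot$, $\top$ and an infinite definable antichain,
\item lattices of projective planes with a compatible topology whose lines are circles,
\item lattices of projective planes whose lines have dimension $2$, $4$ or $8$,
\item subspace lattices of $D^h$, where $h \geq 4$ and $D$ is $R$, $R[i]$ or the ring of quaternions over $R$.
\end{enumerate}
\begin{proof}
We first bound the height of $H$. Given a chain $x_0 \sqsubset \dots \sqsubset x_m$, choose a complement $y_i$ of $x_{i-1}$ in the interval $[\bot,x_i]$ for each $i \geq 1$. By modularity the $y_i$ are independent, so $y_i \sqsubseteq \bigsqcup_{j \in J} y_j$ holds precisely if $i \in J$. The definable family of principal ideals thus shatters a set of size $m$. The Vapnik--Chervonenkis property (Chapter~5 of~\cite{vdd}) bounds $m$.

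By the Birkhoff--Menger theorem (Chapter~IV of~\cite{birkhoff}), a complemented modular lattice of finite height is a finite product of subspace lattices of irreducible projective geometries. The factors are intervals $[\bot,e]$, and the projections have the form $x \mapsto x \sqcap e$, so the decomposition is definable. An infinite factor of height two is of the second kind. An infinite factor of height three is of the third or fourth kind, by Corollary~\ref{cor:1248} and Theorem~\ref{thm:continuity}.

By the Veblen--Young theorem, a factor of height $h \geq 4$ is the subspace lattice of $D^h$ for a division ring $D$. The classical construction obtains $D$ and the coordinates from a fixed finite frame by joins and meets. So both $D$ and the isomorphism are definable. If $D$ is infinite, it is definably isomorphic to one of the three listed rings by~\cite{opp}.
\end{proof}
\end{theorem}

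\begin{corollary}
An infinite, directly indecomposable, definable complemented modular lattice of height $h \geq 3$ has dimension $n\lfloor h^2/4 \rfloor$, where either $n \in \{1,2,4\}$, or $n=8$ and $h=3$. All these values occur.
\begin{proof}
A plane with $n$-dimensional lines has dimension $2n$. If $\dim D = n$, the set of rank $r$ subspaces of $D^h$ has dimension $nr(h-r)$.
\end{proof}
\end{corollary}

\subsection*{Coordinate structures}

\begin{body}
In a ring without zero divisors, two distinct maps $x \mapsto ax+b$ agree in at most one point. This property alone forces the familiar restriction on dimensions, in the absence of any algebraic laws.
\end{body}

\begin{corollary}\label{cor:functions}
Let $X$ be an infinite definable set. Let $(f_t)_{t \in T}$ be a definable family of functions $X \rightarrow X$ with $\dim T \geq 2\dim X$, such that $f_t$ and $f_{t'}$ agree in at most one point whenever $t \neq t'$. Then $\dim X \in \{1,2,4,8\}$.
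\begin{proof}
Put $n = \dim X$. The graphs form a partial linear space on $X^2$. The map $(x,x',t) \mapsto (x,f_t(x),x',f_t(x'))$ is injective for $x \neq x'$, so the space is full of type $(n,n)$. Apply Theorem~\ref{thm:radon}.
\end{proof}
\end{corollary}

\begin{body}
Corollary~\ref{cor:functions} covers definable planar ternary rings, quasifields and near-fields. It also covers sharply $2$-transitive definable \textit{sets} of permutations. Tent~\cite{tent} classified those which form a group.
\end{body}

\subsection*{Open questions}

\begin{body}
Dimension and Euler characteristic together determine a definable set up to definable bijection (Chapter~8 of~\cite{vdd}). By analogy with the finite case, define the \textit{order} of a definable plane as $q = \chi(\ell)-1$, where $\ell$ is any line. The usual count gives $\chi(P) = q^2+q+1$. Theorem~\ref{thm:continuity} shows that $q=-1$ when the lines have dimension one. We have not determined the order in the other dimensions, but an orthocomplementation restricts it. The proof adapts the walk-counting proof of the friendship theorem~\cite{huneke}.
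\end{body}

\begin{proposition}
If the lattice of a definable projective plane has a definable orthocomplementation, then the plane has order $1$ or $-1$.
\begin{proof}
Otherwise some prime $r$ divides $q$. Orthogonality makes $P$ into a graph without loops. Any two distinct vertices have exactly one common neighbor, and the neighbors of a vertex form a line. Let $W$ be the set of closed walks $(p_1,\dots,p_r)$. The walks $(p_1,\dots,p_{r-1})$ form a set of Euler characteristic $(q^2+q+1)(q+1)^{r-2}$. For each of them, the set of choices for $p_r$ has Euler characteristic $1$ or $q+1$. Hence $\chi(W) \equiv 1 \pmod r$. But cyclic rotation partitions $W$ definably into orbits of size $r$, so $r$ divides $\chi(W)$.
\end{proof}
\end{proposition}

\begin{body}
The natural o-minimal counterpart of the prime power conjecture for finite planes is the following.

\vspace{0.5em}\textbf{Question.} Does every definable projective plane with lines of dimension $n \in \{2,4,8\}$ have order $1$? Equivalently, are its lines in definable bijection with the sphere $S^n$?
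\end{body}

\end{document}
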